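\documentclass[11pt,twoside]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\G}{{\sf G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PCD}{{\sf PC_D}}
\newcommand{\PCR}{{\sf PC_R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}

\title{Does planted clique recovery ever need more space than detection?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique on $k$ vertices is hidden in an Erd\H{o}s-R\'enyi graph $\G(n,\frac12)$, and an algorithm with little working memory must either detect it or list its vertices. For $k\ge C\sqrt n$, detection takes $O(\log n)$ bits, and Mardia showed that recovery takes $O\big((1+\log^*n-\log^*\frac{k}{\sqrt n})\log n\big)$ bits. That theorem covers only large cliques. We ask:
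\begin{quote}
\textit{Can every space efficient detector, at any clique size, be turned into a recovery algorithm that is about as space efficient?}
\end{quote}
We show that it can. Let $B=\max\{k/\sqrt n,\sqrt n/k\}$. A detector with constant error that uses $S$ bits yields a deterministic recovery algorithm that uses $O\big(S+(1+\log^*n-\log^*B)\log n\big)$ bits. The reduction loses a constant factor in the clique size, and nothing when $k$ grows like a power of $n$. For such $k$ we obtain the following.
\begin{enumerate}
\item If $B$ is at least some fixed iterated logarithm of $n$, recovery and detection have the same space complexity up to a constant factor.
\item For every $B$, recovery has the same space complexity as detection with false alarm probability at most the inverse of some fixed iterated logarithm.
\end{enumerate}
Unconditionally, we recover the clique in $\big(\log^*n-\log^*\frac k{\sqrt n}+O(1+\log^+\frac n{k^2})\big)\log n$ bits for all $k\ge100\log n$, which extends Mardia's bound below the threshold and lowers its leading constant to $1$. We do not reach $O(\log n)$ bits at $k=\Theta(\sqrt n)$. We give evidence that this is impossible: there, any polynomial that estimates the clique needs treedepth $(1-o(1))\log^*n$, whatever its degree.
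\end{abstract}

\section{Introduction}

The planted clique problem \cite{Jer92,Kuc95} concerns a random graph $\G(n,\frac12)$ in which $k$ vertices have been made into a clique. The detection problem $\PCD(n,k)$ is to tell such a graph from an unmodified one, and the recovery problem $\PCR(n,k)$ is to list the $k$ vertices. Exhaustive search solves both once $k\ge(2+\epsilon)\log n$. Polynomial time algorithms are known for $k=\Omega(\sqrt n)$ \cite{AKS98} and are believed not to exist for much smaller $k$.

Mardia \cite{Mar20} asked whether the two problems need the same amount of memory, and gave the following bounds.

\textbf{Detection:} For a large constant $C$ and $k\ge C\sqrt n$, counting edges detects the clique with constant error in $O(\log n)$ bits. For smaller $k$, exhaustive search takes $O(\log^2n)$ bits.

\textbf{Recovery:} For $k\ge C\sqrt n$, the clique can be recovered in
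\begin{equation}\label{eq:old}
O\Big(\big(1+\log^*n-\log^*\tfrac k{\sqrt n}\big)\cdot\log n\Big)
\end{equation}
bits. This is the main theorem of \cite{Mar20} and, as far as we know, it has not been improved. For smaller $k$, the bound given there is again $O(\log^2n)$.

Below the threshold $\sqrt n$, these bounds do not really compare the two problems. Neither is known to be tight, and a better detector might be of no use for recovery. The classical reduction from recovery to detection \cite{AAK07} does run in small space, but it needs a detector with error $o(1/n)$, and the detection problem only promises constant error. This leads to our question.

\begin{quote}
\textit{Can every space efficient detector, at any clique size, be turned into a recovery algorithm that is about as space efficient?}
\end{quote}

Measure the distance of $k$ from the threshold, on either side, by $B=\max\{k/\sqrt n,\sqrt n/k\}$. Our main result says that \eqref{eq:old}, with $B$ in place of $k/\sqrt n$, bounds the extra cost of recovery over detection at every clique size. The formal statement is Theorem~\ref{thm:reduction}.

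\begin{quote}
Suppose that a detector with constant error and false alarm probability at most $\delta$ runs in space $S$. Then cliques larger by a constant factor can be recovered deterministically in space
\[O\Big(S+\big(1+\max\{0,\log^*n-\log^*\tfrac B\delta\}\big)\cdot\log n\Big).\]
\end{quote}

When $k$ grows like a power of $n$, the constant factor in the clique size disappears, and Corollary~\ref{cor:same} gives two equivalences.
\begin{enumerate}
\item If $k\le\sqrt n/\log^{(\ell)}n$ or $k\ge\sqrt n\log^{(\ell)}n$ for some constant $\ell$, recovery and detection have the same space complexity up to a constant factor. This answers the question in the title of \cite{Mar20} outside a window of iterated logarithmic width. The case $k\le\sqrt n/\log^{(\ell)}n$ is new.
\item Inside the window as well as outside it, recovery has the same space complexity as detection with false alarm probability at most $1/\log^{(\ell)}n$ for some constant $\ell$.
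\end{enumerate}

We also sharpen the unconditional bound. Theorem~\ref{thm:uncond} recovers a clique of any size $k\ge100\log n$, in any fixed location, using
\begin{equation}\label{eq:new}
\Big(\log^*n-\log^*\tfrac k{\sqrt n}+O\big(1+\log^+\tfrac n{k^2}\big)\Big)\cdot\log n
\end{equation}
bits. The leading constant is $1$, where the algorithm behind \eqref{eq:old} has $6$. The bound is $o(\log^2n)$ for all $k\ge n^{1/2-o(1)}$. This extension below $\sqrt n$ is a direct use of the seeding trick of \cite{AKS98}.

One would most like an $O(\log n)$ space algorithm at $k=\Theta(\sqrt n)$, and we do not find one. Ruling it out would separate $\mathsf L$ from $\mathsf P$. We can rule it out in a restricted model, that of polynomials whose monomials are graphs of treedepth at most $d$, where $d$ plays the role of the number of vertex names held in memory. Theorem~\ref{thm:lower} shows that $d$ must be at least a constant fraction of the coefficient of $\log n$ in \eqref{eq:new}, up to an additive constant. At $k=\Theta(\sqrt n)$ it must be at least $(1-o(1))\log^*n$. The edge count has treedepth $2$, so this model does have a detection-recovery gap at the threshold.

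\textbf{Open Problem:} At $k=\Theta(\sqrt n)$, is there a logspace detector with false alarm probability at most $1/\log^{(\ell)}n$ for some constant $\ell$? By Corollary~\ref{cor:same}, this is equivalent to the problem left open in \cite{Mar20}.

\subsection{Related Work}

\textbf{Filtering Algorithms:} Repeatedly discarding vertices with few edges to an enriched set is the method of Dekel, Gurel-Gurevich and Peres \cite{DGP14}, and is related to message passing \cite{DM15}. Building on \cite{MAC20}, Mardia \cite{Mar20} used fixed disjoint vertex sets and thresholds depending on $k$ to get tower-like progress, evaluated the filter recursively, and completed the clique in small space. Theorem~\ref{thm:uncond} follows that design.

\textbf{Reductions from Recovery to Detection:} Hirahara and Shimizu \cite{HS23,HS24} gave such reductions for detectors with large error. Nagda and Raghavendra \cite{NR25} used vertex resampling and hypercontractivity to determine the best efficient distinguishing advantage under the planted clique conjecture. These are randomized polynomial time reductions between statements about all sizes $n^{1/2-\Omega(1)}$, so they may change the exponent of $k$. We borrow the embedding of a small instance in a larger random graph from \cite{HS23,HS24}. Our reduction must also be deterministic, run in small space, and lose only a constant factor in $k$. Taking random bits from the input goes back to Goldreich and Wigderson \cite{GW02} and was applied to planted clique in \cite{Mar21}.

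\textbf{Polynomial Lower Bounds:} Lower bounds for estimation by low degree polynomials were developed by Schramm and Wein \cite{SW22}. We use the dual certificate method of Sohn and Wein \cite{SW25}. Chen and M\"uller \cite{CM13} relate treedepth to logarithmic space for homomorphism problems. Kunisky and Mao \cite{KM26} relate treewidth to the running time of signed subgraph counts for planted clique.

\subsection{Notation and Problem Definition}

\paragraph{Notation:} We write $\log$ for the base $2$ logarithm, $\log^{(\ell)}$ for its $\ell$-fold iterate, $x_+=\max\{x,0\}$ and $\log^+x=(\log x)_+$. Set $\log^*x=0$ for $x\le1$ and $\log^*x=1+\log^*(\log x)$ otherwise, and let
\[T_n(x)=1+(\log^*n-\log^*x)_+ .\]
Multiplying $x$ by a constant, raising it to a constant power or exponentiating it changes $\log^*x$ by $O(1)$. We always take $n$ to be large enough. The vertex set is $[n]$ with its natural order, and $A_{uv}$ is $1$ for an edge and $-1$ for a non-edge.

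\begin{definition}[Planted clique distributions]
For $K\subseteq[n]$, the distribution $\G(n,\frac12,K)$ joins all pairs inside $K$ and joins every other pair independently with probability $\frac12$. Choosing $K$ uniformly among the sets of size $k$ gives $\G(n,\frac12,k)$. Taking $K=\emptyset$ gives $\G(n,\frac12)$.
\end{definition}

\begin{definition}[Detection]
An algorithm solves $\PCD(n,k)$ if its probability of accepting $\G(n,\frac12,k)$ exceeds its probability of accepting $\G(n,\frac12)$ by at least $\frac13$. The second of these is its \emph{false alarm probability}.
\end{definition}

\begin{definition}[Recovery]
An algorithm solves $\PCR(n,k)$ if it outputs $K$ with probability at least $\frac23$ on input $\G(n,\frac12,k)$.
\end{definition}

These are the problems of \cite{Mar20}. In the analysis of our algorithms, $K$ is an arbitrary fixed set of size $k$ and the edges are revealed in stages. A set of pairs is \emph{fresh} if, given everything revealed so far, those of its pairs that are not inside $K$ are independent fair coins.

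\subsection{Our Techniques}

\textbf{One vertex name per level:} Each level of the filter exponentiates the ratio $k^2/n$ of the surviving graph. The recursion in \cite{Mar20} has two levels per exponential and stores a vertex and two counters at each. We show that one level suffices, choose a threshold that makes one counter unnecessary, and keep the other modulo small primes.

\textbf{From a detector to a vertex test:} Reveal a planted instance to the detector one vertex at a time, filling in the rest at random. The acceptance probability rises by a constant in total, and only clique vertices raise it on average. So at some moment, one more clique vertex would raise it by about $1/k$. The graph revealed by then is our \emph{context}. Since the $\Omega(n)$ missing vertices play symmetric roles, adding one random vertex changes the acceptance probability by only $O(1/n)$ in mean square.

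This gives a test for other vertices, based on their edges to the context. Suppose that it accepts clique vertices with probability $\beta$ and others with probability $\alpha$. The two estimates say roughly that $\beta^2/\alpha\gtrsim n/k^2$. Keeping the accepted vertices multiplies $k^2/n$ by $\beta^2/\alpha$, so one test brings the instance up to the threshold. Two tests from disjoint contexts take it to ratio $n/k^2$, as far above the threshold as it began below. The filter then finishes in $O(T_n(B))$ levels. A small false alarm probability is exploited by following the logarithm of the acceptance probability.

\textbf{Smoothing:} The obstacle is that $\beta$ may be as small as $1/k$, in which case no clique vertex passes both tests. Given a few known clique vertices, any context vertex that misses one of them is outside $K$. We average the test over the edges to such vertices. By hypercontractivity, this replaces $\beta$ by a small power of $\beta$.

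\textbf{Randomness:} The non-neighbours of a known clique vertex span $\Omega(n^2)$ fair coins, which can be read as often as we like. They are enough to estimate all our averages by pairwise independent sampling.

\section{Algorithms}

Sections~\ref{sec:model} and~\ref{sec:completion} fix the model and a completion routine. Section~\ref{sec:filter} proves the unconditional bound, and Sections~\ref{sec:test} and~\ref{sec:reduction} prove the reduction.

\subsection{Model of Computation}\label{sec:model}

As in \cite{Mar20}, algorithms are deterministic, have read-only random access to the adjacency matrix and the numerical parameters, and have write-only output. We count bits of working memory. An algorithm must halt and respect its space bound on every input.

We use the standard composition of space bounded algorithms: the output of a subroutine is never stored, and each bit of it is recomputed when needed, so that space costs add. In particular, we represent a vertex set by a membership test. Running an algorithm on the subgraph induced by the set costs an additional $O(\log n)$ bits plus the space of the test.

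\subsection{Space bounded clique completion with advice}\label{sec:completion}

A candidate clique is easy to verify, so an algorithm may try all values of a short \emph{advice} string. The completion rule below is essentially that of \cite{Mar20}. We call $G$ \emph{typical} if it has the three properties in Lemma~\ref{lem:typical}.

\begin{lemma}[Completion with advice]\label{lem:complete}
Let $k\ge100\log n$. Suppose that each string $a\in\{0,1\}^b$ defines a set $R_a\subseteq[n]$, depending on $G$, with a membership test that uses $s$ bits besides $a$. There is an algorithm using $b+s+O(\log n)$ bits that outputs $K$ whenever $G$ is typical and some $R_a$ is a subset of $K$ of size at least $2\log n$.
\end{lemma}
\begin{proof}
Let $\widetilde V_a$ be the set of vertices adjacent to every member of $R_a$ other than themselves. Let $K_a$ be the set of vertices with at least $k-1$ neighbours in $\widetilde V_a$. The algorithm outputs the first $K_a$ that is a clique of size $k$.

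\textbf{Space usage:} Besides $a$ and one call to the membership test, it needs a constant number of loop variables and counters.

\textbf{Correctness:} If $R_a\subseteq K$ and $|R_a|\ge2\log n$, then $K\subseteq\widetilde V_a$ and $|\widetilde V_a\setminus K|<k/4$. A vertex outside $K$ therefore has fewer than $2k/3+k/4\le k-1$ neighbours in $\widetilde V_a$, so $K_a=K$. No other clique of size $k$ exists.
\end{proof}

\subsection{Finding a clique subset with one vertex name per level}\label{sec:filter}

Assume for now that $k\ge2^{12}\sqrt n$, and put
\[h=\log^*n-\log^*\tfrac k{\sqrt n}+3,\qquad k_t=k2^{-t-2}.\]
Identify $[n]$ with a subset of $\F=\F_{2^{\lceil\log n\rceil}}$. Given advice $(a,a')\in\F^2$, let $N_t$, for $1\le t\le h$, be the set of $v\in[n]$ for which the bit string $av+a'$ begins with $t-1$ zeros followed by a one. These sets are disjoint.

For random $(a,a')$ the values $av+a'$ are pairwise independent. By Chebyshev's inequality, $|K\cap N_t|<k2^{-t-1}$ with probability at most $2^{t+2}/k$. These probabilities sum to less than $1$, so some advice, depending only on $K$, satisfies
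\begin{equation}\label{eq:shares}
|K\cap N_t|\ge k2^{-t-1}\qquad(1\le t\le h).
\end{equation}
Define
\[V_1=N_1,\qquad V_{t+1}=\Big\{v\in N_{t+1}:\sum_{u\in V_t}A_{uv}\ge k_t/2\Big\}.\]

\begin{lemma}[Filtering]\label{lem:filter}
Suppose that \eqref{eq:shares} holds. With probability $1-e^{-\Omega(\sqrt k)}$, we have $V_h\subseteq K$ and $|V_h|\ge2\log n$.
\end{lemma}
\begin{proof}
Let $z_1=k/\sqrt n\ge 2^{12}$ and $z_{t+1}=2^{z_t}$, so that $z_t\ge t$. We show inductively that
\begin{equation}\label{eq:invariant}
|V_t\cap K|\ge k_t\qquad\text{and}\qquad k_t^2/|V_t|\ge\min\{64z_t,\sqrt k\}.
\end{equation}
This holds for $t=1$ because $k_1^2/n=z_1^2/64\ge64z_1$.

Suppose that it holds for $t$. The pairs between $V_t$ and $N_{t+1}$ are fresh. By Lemma~\ref{lem:chernoff}, each clique vertex of $N_{t+1}$ is dropped, and each other vertex is kept, independently and with probability at most
\[q=\exp\big(-k_t^2/(8|V_t|)\big)\le\tfrac14.\]
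There are at least $k_t$ clique vertices in $N_{t+1}$. Except with probability $e^{-k_t/8}+e^{-k/3}$, at least $k_t/2=k_{t+1}$ of them are kept and at most $2nq+k$ other vertices are kept. Then $|V_{t+1}|\le4\max\{nq,k\}$, so
\[k_{t+1}^2/|V_{t+1}|\ge4^{-t-4}\min\{z_1^2/q,\ k\}.\]
We have $4^{-t-4}k\ge\sqrt k$ because $t\le\log^*n+3$. By \eqref{eq:invariant}, either $q\le e^{-\sqrt k/8}$ or $q\le e^{-8z_t}$. In the first case $z_1^2/q\ge k$. In the second, $4^{-t-4}z_1^2/q\ge2^{16-2t+11z_t}\ge64z_{t+1}$. This proves \eqref{eq:invariant} for $t+1$.

Finally, $\log^*z_{h-1}=\log^*n+1$, so $z_{h-1}>n$ and $q\le e^{-\sqrt k/8}$ at the last step. Hence $V_h\subseteq K$ except with probability $ne^{-\sqrt k/8}$. Since $k_h\ge k^{0.9}\ge2\log n$, the lemma follows by adding the failure probabilities.
\end{proof}

The next lemma compares an integer with zero using only its residues, an idea found in \cite{DMS94}.

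\begin{lemma}[Filter implementation]\label{lem:impl}
Membership in $V_h$ can be tested in $(h+O(1))\log n$ bits.
\end{lemma}
\begin{proof}
We test whether $v\in V_{t+1}$ by calling the test for $V_t$. It is enough to keep $\log n+O(\log\log n)$ bits during each such call, since $h\log\log n=o(\log n)$. All arithmetic between calls uses one scratch area of $O(\log n)$ bits, shared by all levels. The argument $v$ is read from the caller's memory and is not copied.

For $v\in N_{t+1}$, we need the sign of the odd integer
\[Y=2\Big(\sum_{u\in V_t}A_{uv}-\lceil k_t/2\rceil\Big)+1,\qquad|Y|\le5n.\]
Let $p_1,\dots,p_r$ be the shortest initial list of primes whose product $P$ is at least $20n$. Then $r=O(\log n)$, each $p_i$ has $O(\log\log n)$ bits, and $P\le n^2$. We can compute $Y\bmod p_i$ while storing only the loop vertex $u$ and $O(\log\log n)$ further bits.

Let $y_i=Y\cdot(P/p_i)^{-1}\bmod p_i$. By the Chinese remainder theorem, $Y/P\equiv\sum_iy_i/p_i\pmod1$. The fractional part of this sum lies in $[1/P,1/4]$ if $Y>0$ and in $[3/4,1-1/P]$ if $Y<0$. Truncating each term after $\lceil3\log n\rceil$ binary digits lowers the sum by less than $1/P$. So the first digit after the point of the truncated sum is $0$ exactly when $Y>0$.

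We find that digit by column addition, starting at the least significant column and recomputing $y_i$ whenever one of its digits is needed. The column number, the index $i$ and the running column sum with its carry take $O(\log\log n)$ bits.
\end{proof}

\begin{theorem}\label{thm:uncond}
There is a deterministic algorithm with the following property. For every $K\subseteq[n]$ of size $k\ge100\log n$, given $k$ and $G\sim\G(n,\frac12,K)$, it outputs $K$ with probability $1-e^{-\Omega(\sqrt k)}$. It uses at most
\[\Big(\log^*n-\log^*\tfrac k{\sqrt n}+O\big(1+\log^+\tfrac n{k^2}\big)\Big)\cdot\log n\quad\text{bits.}\]
\end{theorem}
\begin{proof}
If $k\ge2^{12}\sqrt n$, apply Lemma~\ref{lem:complete} with advice $(a,a')$ and the set $V_h$, and use Lemmas~\ref{lem:filter}, \ref{lem:impl} and~\ref{lem:typical}.

Otherwise let $s=\lceil\log(n/k^2)\rceil+28$, so that $1\le s\le k/2$. The advice is a list of $s$ vertices, and the intended list is the first $s$ vertices of $K$. Their common neighbourhood $N$ contains $k-s\ge k/2$ clique vertices. Except with probability $e^{-k/3}$, we have
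\[|N|\le2n2^{-s}+2k\le2^{-26}k^2,\]
and so $k-s\ge2^{12}\sqrt{|N|}$. The pairs inside $N$ are fresh, so the algorithm of the first case, run on $G[N]$, finds $K\cap N$ with probability $1-e^{-\Omega(\sqrt k)}$. Apply Lemma~\ref{lem:complete} to its output, discarding any advice with $k-s<2^{12}\sqrt{|N|}$. The space used is $(s+\log^*n+O(1))\log n$, and $\log^*(k/\sqrt n)=O(1)$ in this case.
\end{proof}

\subsection{Turning a detector into a vertex test}\label{sec:test}

Fix a constant $D\ge16$ and let $m=\lfloor n/D\rfloor$. Let $\A$ solve $\PCD(m,\kappa)$ in space $S$. Denote its false alarm probability by $\delta_0$, and suppose $\delta_0\le\delta$, where $1/\delta\in[n]$. Implicit constants may now depend on $D$.

Let $H$ be a graph on $j\le m$ ordered vertices. To \emph{pad} $H$, add $m-j$ vertices, join each new pair independently with probability $\frac12$, and relabel all $m$ vertices uniformly at random. Let $g(H)$ be the probability that $\A$ accepts the padded graph. For $x\in\{0,1\}^j$, let $H+x$ be $H$ with one more vertex whose adjacency row is $x$.

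Suppose that $H$ is an induced subgraph of $G$, with clique vertices $K_H$. Let $\Prob_0$ be the uniform distribution on $\{0,1\}^j$, and let $\Prob_1$ be $\Prob_0$ conditioned on $x$ being $1$ on $K_H$. These are the laws of a fresh row of a non-clique vertex and of a clique vertex. Write $\E_0,\E_1$ for the expectations. For $j<m$ we have $\E_0\,g(H+x)=g(H)$, and $g(\emptyset)=\delta_0$.

Set $\gamma=\delta$ if $\delta\le2^{-12}$ and $\gamma=12$ otherwise. Define
\[\Gamma=\ln(1+1/\gamma),\qquad\Phi(y)=\frac{\ln(1+y/\gamma)}{\Gamma}\quad(0\le y\le1).\]
Then $\Gamma=\Theta(\log(2/\delta))$. The function $\Phi$ is increasing, concave and $n$-Lipschitz, with $\Phi(0)=0$ and $\Phi(1)=1$. Moreover
\begin{equation}\label{eq:phi}
\Phi(y)\ge y\qquad\text{and}\qquad\Phi(\delta_0)\le\delta_0+\tfrac1{12}.
\end{equation}
The first inequality follows from concavity. For the second, $\Phi(\delta_0)\le\ln2/\ln2^{12}$ if $\gamma=\delta$, and $\Phi(y)\le13y/12$ if $\gamma=12$. Put
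\[w_H(x)=\big(\Phi(g(H+x))-\Phi(g(H))\big)_+\in[0,1].\]
Call $H$ a \emph{good context} if $\E_1w_H\ge1/(8\kappa)$.

\begin{lemma}[Good contexts]\label{lem:context}\
\begin{enumerate}
\item Every $H$ with at most $m/2$ vertices satisfies $\E_0w_H^2\le4/(\Gamma m)$.
\item Let $W$ be a set of at most $m/2$ vertices, exactly $\kappa$ of them in $K$, whose internal pairs are fresh. With probability at least $\frac18$, some initial segment of $W$ induces a good context.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Part 1:} Let $\mu$ be the law of the random choices made in padding $H$. Let $\nu$ have density $(\A+\gamma)/(g(H)+\gamma)$ with respect to $\mu$, where $\A\in\{0,1\}$ is the detector's answer. This density is at most $e^\Gamma$, so $\KL(\nu\|\mu)\le\Gamma$.

Under $\mu$, the rows from the $m-j$ new vertices to $H$ are independent and uniform. Because the relabelling is uniform, each of these rows has under $\nu$ the same density
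\[r(x)=\frac{g(H+x)+\gamma}{g(H)+\gamma}\]
with respect to $\Prob_0$. Lemma~\ref{lem:analytic}(1) gives $\E_0[r\ln r]\le\Gamma/(m-j)\le2\Gamma/m$.

For all $r>0$ we have $(\ln r)_+^2\le2(r\ln r-r+1)$. Indeed, the right side is nonnegative, and for $r=e^y\ge1$ the two sides vanish at $y=0$ and have derivatives $2y\le2ye^y$. Since $w_H=(\ln r)_+/\Gamma$ and $\E_0r=1$, the claim follows.

\textbf{Part 2:} Let $J=|W|$, let $H_j$ be induced by the first $j$ vertices of $W$, and let $Y_j=\Phi(g(H_j))$. Padding $H_J$ produces exactly $\G(m,\frac12,\kappa)$. By \eqref{eq:phi},
\[\E Y_J-Y_0\ge(\delta_0+\tfrac13)-(\delta_0+\tfrac1{12})=\tfrac14.\]
Let $J^*$ be the first $j<J$ for which $H_j$ is good, or $J$ if there is none. Condition on $H_j$ with $j<J^*$. If the next vertex is outside $K$, the expected increment of $Y$ is at most $0$ by concavity. If it is in $K$, the expected increment is at most $\E_1w_{H_j}<1/(8\kappa)$. Hence $\E Y_{J^*}-Y_0\le\frac18$. Since $Y$ takes values in $[0,1]$,
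\[\Pr[J^*<J]\ge\E Y_J-\E Y_{J^*}\ge\tfrac18.\qedhere\]
\end{proof}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $E\subseteq\{0,1\}^j$ have $\Prob_0(E)=\alpha$ and $\Prob_1(E)=\beta>0$. Let $Z$ contain $K_H$, and contain each other vertex of $H$ independently with probability $\rho$. Let $\psi(x)$ be the probability that $x$ lies in $E$ after its coordinates outside $Z$ are replaced by fair coins. Then
\[\Prob_0[\psi\ge\beta/4]\le4\alpha/\beta\]
for every $Z$, and with probability at least $0.99$ over $Z$,
\[\Prob_1[\psi\ge\beta/2]\ge\beta^{2\rho}/400.\]
\end{lemma}
\begin{proof}
We have $\E_0\psi=\alpha$, so the first claim is Markov's inequality.

Let $e$ be the restriction of $\one_E$ to the subcube on which $\Prob_1$ is supported. On this subcube, $\psi$ is the conditional expectation of $e$ given the coordinates in $Z\setminus K_H$. So $\E_1\psi=\beta$ and $\E_1\psi^2=\sum_{I\subseteq Z\setminus K_H}\hat e(I)^2$. By Lemma~\ref{lem:analytic}(2),
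\[\E_Z\E_1\psi^2=\sum_I\rho^{|I|}\hat e(I)^2\le\beta^{2/(1+\rho)}\le\beta^{2-2\rho}.\]
Thus $\E_1\psi^2\le100\beta^{2-2\rho}$ with probability at least $0.99$. The Paley-Zygmund inequality $\Prob_1[\psi\ge\beta/2]\ge\beta^2/(4\E_1\psi^2)$ finishes the proof.
\end{proof}

\paragraph{Sampling:} Let $L=\lceil20\log n\rceil$. A \emph{seed} is a pair of uniformly random vectors $\mathbf a,\mathbf b$ of length $\lfloor m^2/L\rfloor$ over $\F_{2^L}$. It occupies at most $2m^2$ bits. Its \emph{samples} are the $2^L$ bit strings $\mathbf a+r\mathbf b$ with $r\in\F_{2^L}$. They are uniform and pairwise independent, so the average of a $[0,1]$-valued function over the samples has variance at most $2^{-L}$. Given access to the seed, any bit of any sample can be computed in $O(\log n)$ space.

A sample specifies a padding. It provides $\binom m2$ edge bits and one $L$-bit key for each vertex, and we relabel the vertices in order of their keys, breaking ties by position. The relabelling is uniform conditioned on the keys being distinct, which fails with probability at most $m^22^{-L}$. Let $\tilde g(H)$ be the fraction of samples for which $\A$ accepts the padded graph. It can be computed in $S+O(\log n)$ space, and for each fixed $H$,
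\begin{equation}\label{eq:sampling}
\E_{\rm seed}\big(\tilde g(H)-g(H)\big)^2\le2^{-L}+(m^22^{-L})^2\le2n^{-20}.
\end{equation}

\subsection{Recovery from any detector}\label{sec:reduction}

In this section we assume, until the proof of Theorem~\ref{thm:reduction}, that
\begin{equation}\label{eq:range}
400\kappa\le k,\qquad100\log n\le k,\qquad k^2<n\log(2/\delta).
\end{equation}
Let $c>0$ be a small constant, fixed in the proof of Lemma~\ref{lem:round}, and put
\[\lambda=c\min\big\{\sqrt k,\ \lceil\log(2/\delta)\rceil^2\,n/k^2\big\}\ge c.\]
The algorithm below takes a set $R$ of known clique vertices and finds a larger one. It works inside a vertex set $N$ of size at most $m/2$. An \emph{interval} is a set of consecutive elements of $N$, and is specified by its endpoints.

\begin{algo}[\textsc{Round}]\label{alg:round}\ \\
\textbf{Input:} membership tests for $N$ and $R$, and access to two seeds. The first seed defines $\tilde g$.\\
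\textbf{Advice:} intervals inducing graphs $H^1,H^2$; an interval $U$; thresholds $\theta_1,\theta_2,\theta_1',\theta_2'\in[0,1]$ that are multiples of $2^{-L}$; an integer $k'\le n$.
\begin{enumerate}
\item For $i=1,2$, let $E_i=\{x:\tilde g(H^i+x)\ge\theta_i\}$. Let $Z_i$ be the set of vertices of $H^i$ adjacent to all of $R$.
\item Let $\tilde\psi_i(x)$ be the fraction of samples of the second seed for which the vector that agrees with $x$ on $Z_i$, and with the sample elsewhere, lies in $E_i$.
\item Let $V'$ be the set of $u\in U$ whose row $x$ into $H^i$ satisfies $\tilde\psi_i(x)\ge\theta_i'$ for both $i=1,2$.
\item If $k'^2\ge\lambda|V'|$ and $100\log|V'|\le k'\le|V'|$, return the output of the algorithm of Theorem~\ref{thm:uncond} on $G[V']$ with clique size $k'$. Otherwise return $\emptyset$.
\end{enumerate}
\end{algo}

\begin{lemma}[One round]\label{lem:round}
The advice of \textsc{Round} has $O(\log n)$ bits. Apart from access to its input, \textsc{Round} uses $O(S+T_n(B/\delta)\log n)$ bits for every advice.

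Let $W_1,\dots,W_{80},U$ be disjoint intervals, where each $W_i$ has exactly $\kappa$ clique vertices and $U$ has at least $k/4$. Let $R\subseteq K$ be disjoint from them, with $|R|\ge4$, and put $\rho=2^{-|R|}$. Suppose that the pairs inside each $W_i$, inside $U$, and between each $W_i$ and $U\cup R$ are fresh, and that the two seeds are fresh and independent of these pairs. Then with probability at least $0.96-o(1)$, some advice makes \textsc{Round} return a subset of $K\cap U$ of size at least $k^{1-6\rho}/(2\cdot10^6)$. This advice and the returned set are determined by those pairs and seeds.
\end{lemma}
\begin{proof}
\textbf{Space usage:} Membership in $V'$ takes $S+O(\log n)$ bits. The last step runs only when $k'^2/|V'|\ge\lambda\ge c$, so by Theorem~\ref{thm:uncond} it takes a further $O(T_n(\lambda)\log n)$ bits.

Let $y=\lceil\log(2/\delta)\rceil^2n/k^2$. By \eqref{eq:range} we have $y\ge\log(2/\delta)\ge k^2/n$, and also $y\ge n/k^2$. Hence $B/\delta\le y2^y$ and $\log^*y\ge\log^*(B/\delta)-O(1)$. Since $k\ge\log n$, we also have $\log^*\sqrt k\ge\log^*n-O(1)$. Therefore $T_n(\lambda)=O(T_n(B/\delta))$.

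\textbf{Step 1: contexts.} Reveal the pairs inside the sets $W_i$. By Lemma~\ref{lem:context}, except with probability $2(7/8)^{40}<0.01$, there is a good context $H^1$ inside one of the first forty sets and a good context $H^2$ inside one of the last forty. Choose the first such contexts.

\textbf{Step 2: the sets $E_i$.} Reveal the first seed. For $H=H^i$, define
\[\tilde w(x)=\big(\Phi(\tilde g(H+x))-\Phi(g(H))\big)_+\in[0,1].\]
By \eqref{eq:sampling}, the Lipschitz bound on $\Phi$ and Markov's inequality, with probability $1-o(1)$ both $\E_0(\tilde w-w_H)^2$ and $\E_1(\tilde w-w_H)^2$ are at most $n^{-4}$. Writing $t_0=1/(20\kappa)$, we then have
\[\E_1\tilde w\ge2t_0,\qquad\E_0\tilde w^2\le9/(\Gamma m).\]
Pointwise, $\tilde w\le t_0+\sum_{a\ge0}2^at_0\one[\tilde w>2^at_0]$. So $\sum_{a\ge0}2^a\,\Prob_1[\tilde w>2^at_0]\ge1$. Because $\sum_{a\ge0}2^{-a/2}<4$, there is a power of two $\tau_i\ge1$ for which the set $E_i=\{x:\tilde w(x)>\tau_it_0\}$ satisfies
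\begin{equation}\label{eq:alphabeta}
\beta_i:=\Prob_1(E_i)\ge\tfrac14\tau_i^{-3/2},\qquad\alpha_i:=\Prob_0(E_i)\le\frac{3600\,\kappa^2}{\Gamma m\tau_i^2}.
\end{equation}
The bound on $\alpha_i$ is Markov's inequality. Since $\tilde w\le1$, we have $\tau_i<20\kappa$. Since $\Phi$ is increasing, $E_i$ has the form used in \textsc{Round} for a suitable $\theta_i$. Put $\tau=\tau_1\tau_2$, so that $1\le\tau\le k^2$.

\textbf{Step 3: smoothing.} Reveal the pairs between $R$ and the contexts. Each $Z_i$ has the distribution in Lemma~\ref{lem:smooth}. Let $\psi_i$ be the function defined there from $E_i$ and $Z_i$. Except with probability $0.02$, both conclusions of that lemma hold for $i=1,2$.

\textbf{Step 4: the set $V'$.} Reveal the rows from $U$ to the two contexts. All these rows are independent. Let $V^-$ be the set of $u\in U$ whose rows satisfy $\psi_i\ge\beta_i/2$ for both $i$. Define $V^+$ in the same way with $\beta_i/4$.

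Since $\rho\le1/16$, a clique vertex of $U$ is in $V^-$ with probability at least
\[(\beta_1\beta_2)^{2\rho}/400^2\ge\tau^{-3\rho}/250000.\]
The expected size of $V^-\cap K$ is thus at least $k\tau^{-3\rho}/10^6\ge k^{5/8}/10^6$, which tends to infinity. By Lemma~\ref{lem:chernoff}, with probability $1-o(1)$,
\begin{equation}\label{eq:true}
|V^-\cap K|\ge\frac{k\tau^{-3\rho}}{2\cdot10^6}\ge\frac{k^{1-6\rho}}{2\cdot10^6}.
\end{equation}
A non-clique vertex is in $V^+$ with probability at most $16\alpha_1\alpha_2/(\beta_1\beta_2)$. By \eqref{eq:alphabeta} and Markov's inequality, except with probability $0.01$,
\begin{equation}\label{eq:false}
|V^+\setminus K|=O\Big(\frac{k^4}{\Gamma^2n\sqrt\tau}\Big).
\end{equation}

Now reveal the second seed. We have $\beta_i\ge n^{-2}$. By Chebyshev's inequality and a union bound, with probability $1-o(1)$, $|\tilde\psi_i-\psi_i|\le\beta_i/20$ on all the rows from $U$. Choose $\theta_i'\in[0.3\beta_i,0.45\beta_i]$. Then $V^-\subseteq V'\subseteq V^+$.

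\textbf{Step 5: filtering.} Let $k'=|V'\cap K|$. By \eqref{eq:true}, \eqref{eq:false} and $6\rho<\frac12$,
\[k'^2\ge\Omega\Big(\frac{\Gamma^2n}{k^2}\,\tau^{1/2-6\rho}\Big)\cdot|V'\setminus K|\ge\Omega\Big(\frac{\Gamma^2n}{k^2}\Big)\cdot|V'\setminus K|.\]
Also $k'^2\ge\sqrt k\cdot|V'\cap K|$ by \eqref{eq:true}. Hence $k'^2\ge\lambda|V'|$ if $c$ is small enough. As $k'\to\infty$ and $|V'|\le k'^2/c$, we also have $k'\ge100\log|V'|$. The pairs inside $V'$ are still fresh, so Theorem~\ref{thm:uncond} returns $V'\cap K$ with probability $1-o(1)$. The failure probabilities of all the steps sum to at most $0.04+o(1)$.
\end{proof}

\begin{theorem}\label{thm:reduction}
There is an absolute constant $C$ such that the following holds for every constant $D\ge16$. Suppose that a deterministic algorithm solves $\PCD(\lfloor n/D\rfloor,\kappa)$ in space $S$ with false alarm probability at most $\delta$, where $1/\delta\in[n]$. (The value $\delta=1$ is always allowed.) Let $k\ge C\max\{\kappa,\log n\}$ and $B=\max\{k/\sqrt n,\sqrt n/k\}$.

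Then there is a deterministic algorithm that, for every $K$ of size $k$, given $k,\kappa,1/\delta$ and $G\sim\G(n,\frac12,K)$, outputs $K$ with probability at least $0.9$. It uses
\[O\big(S+T_n(B/\delta)\cdot\log n\big)\quad\text{bits.}\]
\end{theorem}
\begin{proof}
Take $C=10^7$. If $k^2\ge n\log(2/\delta)$, then $B=k/\sqrt n$ and $1/\delta\le2^{B^2}$, so Theorem~\ref{thm:uncond} already gives the bound. We may therefore assume \eqref{eq:range}. In particular $k=o(n)$.

\textbf{Setup:} Let $s=\lceil\log D\rceil+4$. The advice begins with $s$ vertices, called anchors, and a set $R_1$ of four more. The intended values are the first $s+4$ vertices of $K$. Let $N$ be the common neighbourhood of the anchors with $R_1$ removed, and let $Q$ be the set of non-neighbours of the first anchor. Reveal the pairs at the anchors. With probability $1-o(1)$,
\[|N|\le2n2^{-s}+2k\le m/2\qquad\text{and}\qquad|Q|\ge n/3.\]
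The algorithm discards advice for which either $|N|>m/2$ or $|Q|<n/3$.

The set $Q$ is disjoint from $K$ and from $N$. Its internal pairs are at least $n^2/20\ge8m^2$ fresh fair coins, which we use as four seeds. The set $N$ contains $k-s-4\ge160\kappa+2\lceil k/4\rceil$ clique vertices. So it contains two collections of intervals as in Lemma~\ref{lem:round}, with all $162$ intervals disjoint.

\textbf{Two rounds:} Run \textsc{Round} with $R_1$ and the first two seeds, and call the result $R_2$. Run it again with $R_2$ and the other two seeds, and call the result $R_3$. Apply Lemma~\ref{lem:complete} to $R_3$, with the advice for the setup and for both rounds.

\textbf{Space usage:} The advice has $O(\log n)$ bits, and we have composed a constant number of procedures that each use $O(S+T_n(B/\delta)\log n)$ bits.

\textbf{Correctness:} Apply Lemma~\ref{lem:round} to the first collection of intervals, with $\rho=1/16$. With probability $0.96-o(1)$, it gives advice for which $R_2\subseteq K$ and $|R_2|\ge k^{5/8}/(2\cdot10^6)\ge\log k$.

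This set $R_2$ lies in the first collection, and the analysis so far has revealed no pair between it and the second collection, and no pair within the second collection. So the lemma applies again, now with $\rho\le1/k$. With conditional probability $0.96-o(1)$, it gives advice for which $R_3\subseteq K$ and
\[|R_3|\ge k^{1-6/k}/(2\cdot10^6)\ge k/(4\cdot10^6)\ge2\log n.\]
Since $G$ is typical with probability $1-o(1)$, the output is $K$ with probability at least $0.92-o(1)$.
\end{proof}

Call a clique size $k(n)$ \emph{regular} if it is computable in $O(\log n)$ space and, for some constant $D\ge16$ and all large $n$, satisfies $k(n)\ge C\max\{k(\lfloor n/D\rfloor),\log n\}$. Examples are $\lceil bn^a\rceil$ for rational $b>0$ and $0<a<1$, and $\lceil\sqrt n/\lceil\log^{(\ell)}n\rceil\rceil$.

\begin{corollary}\label{cor:same}
Let $k(n)$ be regular and let $S(n)\ge\log n$ be nondecreasing.
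\begin{enumerate}
\item $\PCR(n,k)$ is solvable in space $O(S)$ if and only if, for some constant $\ell$, $\PCD(n,k)$ is solvable in space $O(S)$ with false alarm probability at most $1/\log^{(\ell)}n$.
\item Suppose that $B\ge\log^{(\ell)}n$ for some constant $\ell$, or that $S\ge\log^*n\cdot\log n$. Then $\PCR(n,k)$ is solvable in space $O(S)$ if and only if $\PCD(n,k)$ is.
\end{enumerate}
\end{corollary}
\begin{proof}
Given a recovery algorithm, accept when its output is a clique of size $k$. This detector accepts $\G(n,\frac12,k)$ with probability at least $\frac23$, and its false alarm probability is at most $\binom nk2^{-\binom k2}\le1/n$.

Conversely, apply Theorem~\ref{thm:reduction} with $m=\lfloor n/D\rfloor$ and $\kappa=k(m)$. For the first part take $1/\delta=\lfloor\log^{(\ell)}m\rfloor$, and for the second take $\delta=1$. In each case $T_n(B/\delta)\log n=O(S)$.
\end{proof}

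\section{A Lower Bound for Polynomials of Small Treedepth}

A single vertex has \emph{treedepth} $1$. The treedepth of a disconnected graph is the largest treedepth of a component. For a connected graph $H$ with at least two vertices, it is $1$ plus the minimum over $v$ of the treedepth of $H-v$. Homomorphisms from a fixed graph of treedepth $d$ can be counted by loops over vertices nested $d$ deep, which is why $d$ stands in for the number of stored vertex names.

For a set of pairs $F$, let $V(F)$ be the set of their endpoints and let $\chi_F(A)=\prod_{e\in F}A_e$. A polynomial has \emph{treedepth at most $d$} if it is a linear combination of $1$ and of monomials $\chi_F$ whose graph $F$ has treedepth at most $d$. Its degree is unrestricted. The theorem below concerns this class only. It is not a space lower bound, and the class does not literally contain algorithms that use thresholds.

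As in \cite{SW22,SW25}, in this section each vertex is in $K$ independently with probability $p=k/n$. Estimating $\one[1\in K]$ by the constant $0$ gives mean squared error $p$.

\begin{theorem}\label{thm:lower}
Let $\log n\le k\le n/2$ and $d\ge1$. Suppose that a polynomial $f$ of treedepth at most $d$ satisfies $\E(f(A)-\one[1\in K])^2\le p/2$. Then
\[d\ge\log\tfrac n{k^2}-3\qquad\text{and}\qquad d\ge\log^*n-\max\Big\{\log^*\tfrac k{\sqrt n},\ \log^*\log^*n\Big\}-O(1).\]
\end{theorem}
\begin{proof}
\textbf{Step 1: a dual certificate.} Generate $A$ from $K$ and independent uniform signs $\sigma_e$, by setting $A_e=1$ for $e\subseteq K$ and $A_e=\sigma_e$ otherwise. Let $\mathcal C$ be the family of connected $F$ of treedepth at most $d$ with $1\in V(F)$. Define
\[\xi_F=\chi_F(\sigma)\,\one[V(F)\cap K=\emptyset],\qquad\Xi=p+(1-p)\sum_{F\in\mathcal C}\Big(\frac p{1-p}\Big)^{|V(F)|}\xi_F.\]
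The variables $\xi_F$ have mean zero, are orthogonal, and satisfy $\E\xi_F^2=(1-p)^{|V(F)|}$.

Let $F'$ be empty or have treedepth at most $d$. Given $K$, the expectation of $\xi_F\chi_{F'}(A)$ is $1$ if $F$ is a component of $F'$, $V(F)\cap K=\emptyset$ and $V(F')\setminus V(F)\subseteq K$. Otherwise it is $0$. Also $\E\chi_{F'}(A)=p^{|V(F')|}$. Therefore
\[\E[\Xi\,\chi_{F'}(A)]=p^{|V(F')|+1}+\one[1\in V(F')]\,(1-p)\,p^{|V(F')|}=p^{|V(F')\cup\{1\}|}=\E\big[\one[1\in K]\,\chi_{F'}(A)\big].\]
It follows that
\[\E(f-\one[1\in K])^2=p-2\E[f\Xi]+\E f^2\ge p-\E\Xi^2,\]
and so $\E\Xi^2\ge p/2$.

\textbf{Step 2: counting graphs.} Let $c_i(y)=\sum_H(y/n)^{|V(H)|}$, summed over connected graphs $H$ of treedepth at most $i$ with vertex set contained in $[n]$, including single vertices. Using $p^2/(1-p)\le2p^2$, symmetry among the vertices, and $|V(H)|\le2^{|V(H)|}$, we get
\[\E\Xi^2\le p^2+\sum_{F\in\mathcal C}(2p^2)^{|V(F)|}\le\frac1n\,c_d(4k^2/n).\]
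Hence $c_d(4k^2/n)\ge k/2$.

A connected graph of treedepth at most $i$ is specified by a root, a set of connected graphs of treedepth at most $i-1$, and a choice for each of their vertices of whether to join it to the root. Thus
\[c_1(y)=y,\qquad c_i(y)\le y\exp\big(c_{i-1}(2y)\big).\]
Put $Y=2^{d+1}k^2/n$ and $b_i=c_i(2^{d-i}\cdot4k^2/n)$. Then $b_1=Y$, $b_i\le Ye^{b_{i-1}}$ and $b_d\ge k/2$.

\textbf{Step 3: solving the recursion.} If $Y\le1/e$, then every $b_i$ is at most $1$, a contradiction. So $Y>1/e$, which gives the first bound.

For the second, let $z_1=\max\{3Y,10\}$ and $z_{i+1}=2^{z_i}$. Since $ze^{z/3}\le2^z$ for $z\ge10$, induction gives $b_i\le z_i/3$. Hence $z_d\ge k\ge\log n$, and $\log^*z_1+d\ge\log^*n$. Finally,
\[\log^*z_1\le\max\{\log^*\tfrac k{\sqrt n},\ \log^*d\}+O(1),\]
and we may assume that $d\le\log^*n$, since otherwise there is nothing to prove.
\end{proof}

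\section{Auxiliary Lemmas}

We use the Hoeffding and Chernoff bounds in the following forms.

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of $N$ independent Bernoulli variables and let $x\ge0$. Each of $\Pr[X\ge\E X+x]$ and $\Pr[X\le\E X-x]$ is at most $e^{-2x^2/N}$. If $\E X\le\mu$, then $\Pr[X\ge2\mu+x]\le e^{-x/3}$. If $\E X\ge\mu$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$.
\end{lemma}

The next two facts are also standard. The first follows from the chain rule for relative entropy, which we measure in natural logarithms. The second is Bonami's hypercontractive inequality \cite[Chapter 9]{OD14}.

\begin{lemma}\label{lem:analytic}\
\begin{enumerate}
\item If $\mu$ is a product measure, then every measure $\nu$ satisfies $\sum_i\KL(\nu_i\|\mu_i)\le\KL(\nu\|\mu)$, where $\nu_i$ and $\mu_i$ are the marginals.
\item If $e$ is a real function on a Boolean cube with Fourier coefficients $\hat e(I)$, and $0\le\rho\le1$, then $\sum_I\rho^{|I|}\hat e(I)^2\le\big(\E|e|^{1+\rho}\big)^{2/(1+\rho)}$.
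\end{enumerate}
\end{lemma}

Last, we record the properties of the input that were used for completion. Similar statements appear in \cite{DGP14,Mar20}.

\begin{lemma}\label{lem:typical}
Let $|K|=k\ge100\log n$ and $G\sim\G(n,\frac12,K)$. With probability $1-e^{-\Omega(k)}$:
\begin{enumerate}
\item every vertex outside $K$ has fewer than $2k/3$ neighbours in $K$;
\item every subset of $K$ of size at least $2\log n$ has fewer than $k/4$ common neighbours outside $K$;
\item $K$ is the only clique of size $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first property fails with probability at most $ne^{-k/18}$, by Lemma~\ref{lem:chernoff}.

For a fixed subset as in the second property, each outside vertex is a common neighbour independently with probability at most $n^{-2}$. A union bound over the subsets and over sets of $\lceil k/4\rceil$ outside vertices bounds the failure probability by $2^kn^{-k/4}$.

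A set of size $k$ with $j\ge1$ vertices outside $K$ contains at least $j(k-1)/2$ random pairs, and there are at most $n^{2j}$ such sets. So the third property fails with probability at most $\sum_{j\ge1}(n^22^{-(k-1)/2})^j$.
\end{proof}

\end{document}
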